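\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}

\newcommand{\so}{{\scriptscriptstyle\rm I}}
\newcommand{\st}{{\scriptscriptstyle\rm II}}
\newcommand{\sth}{{\scriptscriptstyle\rm III}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Bal}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ee}{\mathbf{e}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\FF}{\mathrm{F}}
\newcommand{\rvac}{|0\rangle}
\newcommand{\Om}{\Omega}
\newcommand{\DY}{\mathcal{D}Y(\mathfrak{o}_{2n+1})}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf Monodromy matrix as an intertwiner\\[2mm]
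and $\mathfrak{o}_{2n+1}$-invariant Bethe vectors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{4mm}

\begin{abstract}
A short proof is given of the formula of Liashyk and Pakuliak for the action of the
monodromy matrix entries on off-shell Bethe vectors in $\mathfrak{o}_{2n+1}$-invariant
integrable models. One site carrying the vector representation is attached to the model,
either on the left or on the right. The monodromy matrix intertwines the Bethe vectors
of the two resulting models. A single specialization of this relation gives the action
of the last column, and $\mathfrak{o}_{2n+1}$-invariance then gives all other columns at once.
Composed currents, twist parameters and entry-by-entry calculations are not needed.
\end{abstract}

\section{Introduction}

In the algebraic Bethe ansatz, much of the information about a model is carried by the
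formulas which express the action of a monodromy matrix entry on an off-shell Bethe vector
as a combination of such vectors. They lead to the Bethe equations, to recurrence relations
and to scalar products. In higher rank the Bethe vectors can be defined as projections of
products of Drinfeld currents \cite{EKhP}.

For models with the $\mathfrak{o}_{2n+1}$-invariant $R$-matrix \cite{ZZ} the action formulas
were found by Liashyk and Pakuliak \cite{LP}, after the cases of $\mathfrak{o}_3$ \cite{LPRS}
and $\mathfrak{gl}(m|n)$ \cite{HLPRS}. Their proof has three stages. The action of the highest
entry $T_{-n,n}(z)$ is obtained from its presentation through a composed current \cite{LP20},
which is a product of $2n$ currents at coinciding or shifted points. The action of the zero
modes of a twisted monodromy matrix is calculated next. The remaining entries are then reached
by four successive series of commutators. Liashyk, Pakuliak and Ragoucy have recently extended
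this scheme to all classical series. In \cite{LPR1} they take the actions of the highest entry
and of the simple root zero modes as a definition, and deduce the action formulas and a
coproduct formula. In \cite{LPR2} they verify this definition for the projections of currents.

The present paper gives a more direct proof of the theorem of \cite{LP}, for the same vectors
and for all $n\geq1$. The sum over partitions into three subsets in that theorem has the shape
of a Bethe vector of a model with two additional sites. We show that the formula comes from
moving one of these sites through the original model, an operation which is performed by the
monodromy matrix itself.

Several ingredients are borrowed. The coproduct property of Bethe vectors and their
compatibility with $R$-matrices are familiar from the theory of weight functions
\cite{TV,EKhP}; we prove the two special cases that we need. The product \eqref{star} is a
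shuffle product in the sense of \cite{FO}. In this form it appears in the coproduct formula of
\cite{LPR1}, whose zero mode part corresponds to lemma~\ref{prod}. Lemma~\ref{uniq} is an
invariant version of the zero-modes method of \cite{HLPRS,LP}. Proposition~\ref{zm} is the
simple root case of \cite[Proposition~3.1]{LP} and is reproved here in a few lines. The chain
of zeros \eqref{zeros} was noticed in \cite[Remark~3.1]{LP}. The use of triangularity in
section~\ref{pr2} was suggested by the twist between the standard and the Drinfeld coproducts
\cite{KhT}. The only results quoted without proof are standard properties of the $R$-matrix
and the three structural facts about the Yangian double listed in section~\ref{double}.

The text is organized in the following way. Section~\ref{alg} fixes the class of models.
In section~\ref{action} the theorem is stated and derived from two propositions.
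Section~\ref{double} recalls the definition of the Bethe vectors and proves these propositions.

\section{$R$-matrix and $RTT$ algebra}\label{alg}

Fix $n\geq1$ and a constant $c\neq0$, and put $\kappa=n-1/2$. Let $V=\CC^{2n+1}$ have the basis
$\vv_{-n},\ldots,\vv_n$ and the matrix units $\Ee_{i,j}$. We use the functions
\[
g(u,v)=\frac{c}{u-v},\qquad h(u,v)=\frac{u-v+c}{c},\qquad f(u,v)=g(u,v)\,h(u,v).
\]
The $R$-matrix
\begin{equation}\label{Rmat}
R(u,v)=\sum_{i,j=-n}^n\Ee_{i,j}\otimes
\Big(\delta_{i,j}+g(u,v)\,\Ee_{j,i}-g(u,v-c\kappa)\,\Ee_{-i,-j}\Big)
\end{equation}
solves the Yang--Baxter equation. The algebra $\Bal$ is generated by the entries of the
coefficients of $T(u)=\mathbf{I}+\sum_{\ell\geq0}T[\ell](u/c)^{-\ell-1}$, subject to
\begin{gather}
R(u,v)\,T_1(u)\,T_2(v)=T_2(v)\,T_1(u)\,R(u,v),\label{rtt}\\
\big(T(u)^{-1}\big)_{i,j}=T_{-j,-i}(u-c\kappa).\label{inv}
\end{gather}

\subsection{Models and zero modes}

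A model is a $\Bal$-module $\HH$ with a vector $\rvac\neq0$ such that $T_{i,j}(u)\rvac=0$ for
$i>j$ and $T_{i,i}(u)\rvac=\lambda_i(u)\rvac$. For $0\leq s\leq n-1$ we put
\[
\alpha_s(u)=\lambda_s(u)/\lambda_{s+1}(u),\qquad \E_s=T_{s+1,s}[0].
\]
We let $\E_s$ act on $V$ as $\Ee_{s,s+1}-\Ee_{-s-1,-s}$, and on tensor products by the Leibniz
rule. Put $\sigma_i=-1$, $s(i)=-i$ for $i\leq0$, and $\sigma_i=1$, $s(i)=i-1$ for $i>0$.
The only nonzero actions on the basis of $V$ are then
\begin{equation}\label{EV}
\E_{s(i)}\vv_i=\sigma_i\vv_{i-1},\qquad -n<i\leq n,
\end{equation}
and all $\E_s$ annihilate $\sum_j\vv_j\otimes\vv_{-j}$. The coefficient of $u^{-1}$ in
\eqref{rtt} shows that the map
\begin{equation}\label{Tmap}
T(z):\ \psi\otimes\vv_j\ \longmapsto\ \sum_i\vv_i\otimes T_{i,j}(z)\psi
\end{equation}
from $\HH\otimes V$ to $V\otimes\HH$ commutes with all $\E_s$.

Since $T(u)$ is a formal series, all parameters will be formal variables. A \emph{series} means
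a Laurent series in which the powers of each variable are bounded from above. Multiplication
of series by a nonzero polynomial is injective, so we can work with their quotients by
polynomials. A substitution $u=z+{\rm const}$ in such a quotient is defined unless it turns the
denominator into zero. Where the series are expansions of functions, our identities are
identities between these functions.

\section{Action of the monodromy matrix elements}\label{action}

A \emph{collection} $\bar u=\{\bar u^0,\ldots,\bar u^n\}$ consists of finite sets of parameters,
and the elements of $\bar u^s$ have \emph{type} $s$. Parameters of different types count as
different elements even if their values coincide. A scalar function evaluated on sets stands
for the product over their elements. Put
\[
\gamma_0(u,v)=\frac{u-v+c/2}{u-v},\qquad
\gamma_s(u,v)=\frac{c^2}{(u-v)(v-u+c)}\quad(1\leq s\leq n-1),
\]
\begin{equation}\label{Om}
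\Om(\bar u,\bar v)=\prod_{s=0}^{n-1}\gamma_s(\bar u^s,\bar v^s)\,
\frac{h(\bar v^{s+1},\bar u^s)}{g(\bar u^{s+1},\bar v^s)},\qquad
\alpha(\bar u)=\prod_{s=0}^{n-1}\alpha_s(\bar u^s).
\end{equation}
Thus $\Om(\bar u,\bar v)$ is the product of the factors $\Om(u,v)$ over $u\in\bar u$ and
$v\in\bar v$. With $\Theta(p)=1$ for $p\geq0$ and $\Theta(p)=0$ for $p<0$, let
\[
d_s(i)=\Theta(i+s)+\Theta(i-s-1),\qquad d(i)=\big(d_0(i),\ldots,d_n(i)\big).
\]
Then $d(-n)=(0,\ldots,0,1)$ and $d(n)=(2,\ldots,2,1)$, and $d(i)$ is obtained from $d(i-1)$ by
adding $1$ in the position $s(i)$.

The off-shell Bethe vector $\BB(\bar t)\in\HH$ depends on a collection $\bar t$ with
$\bar t^n=\varnothing$, and $\BB(\varnothing)=\rvac$; see definition~\ref{BV}. Put
\[
z_s=z-c(s-1/2),\qquad \bar w^s=\bar t^s\cup\{z,z_s\},\qquad 0\leq s\leq n .
\]

\begin{thm}[{\cite[Theorem 3.1]{LP}}]\label{main}
For all $-n\leq i,j\leq n$,
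\begin{equation}\label{mainac}
\begin{split}
T_{i,j}(z)\,\BB(\bar t)={}&-\frac{\sigma_i\sigma_{-j}\,\lambda_n(z)\,g(z_1,\bar t^0)}
{\kappa\,h(z,\bar t^0)}\\
&\times\sum_{\rm part}\BB(\bar w_\st)\,\alpha(\bar w_\sth)\,
\Om(\bar w_\so,\bar w_\st)\,\Om(\bar w_\st,\bar w_\sth)\,\Om(\bar w_\so,\bar w_\sth),
\end{split}
\end{equation}
where the sum is over the partitions $\bar w=\bar w_\so\sqcup\bar w_\st\sqcup\bar w_\sth$ with
$\#\bar w^s_\so=d_s(i)$ and $\#\bar w^s_\sth=d_s(-j)$ for $0\leq s\leq n$.
\end{thm}

\subsection{Families and the intertwining relation}

\begin{Def}
Let $M$ be a space on which the operators $\E_s$ act, and let
$\beta=(\beta_0,\ldots,\beta_{n-1})$ be scalar series in one variable. A \emph{$\beta$-family}
in $M$ assigns to every collection $\bar u$ a vector $X(\bar u)$, symmetric in the parameters
of each type, so that for $0\leq s\leq n-1$
\begin{equation}\label{Z}
\E_sX(\bar u)=\sum_{u\in\bar u^s}
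\Big(\beta_s(u)\,\Om(\bar u\setminus u,u)-\Om(u,\bar u\setminus u)\Big)X(\bar u\setminus u).
\end{equation}
\end{Def}

Relation \eqref{Z} does not change $\bar u^n$. A family given for one value of $\#\bar u^n$
will be extended by zero to the other values. In particular, $\BB(\bar u)=0$ if
$\bar u^n\neq\varnothing$.

\begin{lemma}\label{uniq}
Two $\beta$-families in $M\otimes V$ with equal components along $\vv_{-n}$ coincide.
\end{lemma}

\begin{proof}
We use induction on the number of parameters. By \eqref{Z} and the induction hypothesis, the
difference $\sum_iZ_i\otimes\vv_i$ of the two families at $\bar u$ is annihilated by all $\E_s$.
Then \eqref{EV} gives $\sigma_iZ_i=-\E_{s(i)}Z_{i-1}$ for $i>-n$. Since $Z_{-n}=0$, all $Z_i$
vanish.
\end{proof}

\begin{lemma}\label{prod}
If $X$ is a $\beta$-family and $X'$ is a $\beta'$-family, then
\begin{equation}\label{star}
(X*X')(\bar u)=\sum_{\bar u=\bar u_\so\sqcup\bar u_\st}
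\Om(\bar u_\so,\bar u_\st)\,\beta(\bar u_\st)\ X(\bar u_\so)\otimes X'(\bar u_\st)
\end{equation}
is a $\beta\beta'$-family. Here $\beta(\bar u)$ is formed as $\alpha(\bar u)$ in \eqref{Om}.
\end{lemma}

\begin{proof}
Apply $\E_s$ and use \eqref{Z} in each factor. For $u\in\bar u^s$ and a partition
$\bar u\setminus u=\bar u_\so\sqcup\bar u_\st$, the corresponding term of
$(X*X')(\bar u\setminus u)$ appears with the coefficient
\[
\big[\beta_s(u)\Om(\bar u_\so,u)-\Om(u,\bar u_\so)\big]\Om(u,\bar u_\st)
+\beta_s(u)\Om(\bar u_\so,u)\big[\beta'_s(u)\Om(\bar u_\st,u)-\Om(u,\bar u_\st)\big].
\]
The first and the last of these four terms cancel, and the other two give \eqref{Z}.
\end{proof}

Define vectors in $V$ by
\begin{equation}\label{b}
b(\bar u)=\begin{cases}-\sigma_i\vv_i,&\text{if $\bar u$ has the cardinalities $d(i)$ for some
$-n\leq i\leq n$},\\ 0,&\text{otherwise}.\end{cases}
\end{equation}
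The following two propositions are proved in section~\ref{double}.

\begin{prop}\label{zm}
The Bethe vectors form an $\alpha$-family in $\HH$. Each of them is a series divided by a
product of factors $u-v$ and $u-v\pm c$, with $u$ and $v$ of equal type.
\end{prop}

\begin{prop}\label{inter}
The vectors \eqref{b} form a $1$-family, that is, they satisfy \eqref{Z} with all $\beta_s=1$.
For every collection $\bar u$ with $\bar u^n=\{z_n\}$,
\begin{equation}\label{N}
T(z)\,(\BB*b)(\bar u)=\lambda_{-n}(z)\,(b*\BB)(\bar u).
\end{equation}
\end{prop}

\subsection{Proof of theorem~\ref{main}}

Arrange the parameters added to $\bar t$ in a chain $\bar\xi=\{\xi_0,\ldots,\xi_{2n+1}\}$, where
$\xi_{n-s}=z$ and $\xi_{n+1+s}=z_s$ both have type $s$. Then $\bar w=\bar t\cup\bar\xi$.
The denominators of $\Om$ are of the kind described in proposition~\ref{zm}, and
$z-z_s\notin\{0,\pm c\}$. Hence $\Om$, $\BB$ and their products can be specialized to these
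values factor by factor. Since $g(z,z)^{-1}=\gamma_0(z,z_0)=h(z_{s+1},z_s)=0$, we have
\begin{equation}\label{zeros}
\Om(\xi_k,\xi_{k+1})=0,\qquad 0\leq k\leq 2n.
\end{equation}
For a parameter $t$ of type $1\leq s\leq n-1$, each of the four fractions in
\begin{align*}
\Om(t,\bar\xi)&=\frac{\gamma_s(t,z)h(z,t)}{g(t,z)}\cdot
\frac{\gamma_s(t,z_s)h(z_s-c,t)}{g(t,z_s+c)},\\
\Om(\bar\xi,t)&=\frac{\gamma_s(z,t)h(t,z)}{g(z,t)}\cdot
\frac{\gamma_s(z_s,t)h(t,z_s+c)}{g(z_s-c,t)}
\end{align*}
equals $1$. For $t$ of type $0$, the products
\[
\Om(t,\bar\xi)=\gamma_0(t,z)\gamma_0(t,z_0)h(z,t)h(z_1,t),\qquad
\Om(\bar\xi,t)=\frac{\gamma_0(z,t)\gamma_0(z_0,t)}{g(z,t)g(z_1,t)}
\]
both equal $(z-t+c)(z_1-t)/c^2$. Therefore
\begin{equation}\label{sym}
\Om(\bar t,\bar\xi)=\Om(\bar\xi,\bar t)=h(z,\bar t^0)/g(z_1,\bar t^0).
\end{equation}
By \eqref{star}, \eqref{b} and \eqref{sym}, the formulas \eqref{mainac} are the components of
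one identity in $V\otimes\HH\otimes V$:
\begin{equation}\label{goal}
\sum_{i,j}\vv_i\otimes T_{i,j}(z)\BB(\bar t)\otimes\vv_{-j}
=-\frac{\lambda_n(z)}{\kappa\,\Om(\bar t,\bar\xi)}\ \big((b*\BB)*b\big)(\bar w).
\end{equation}
We prove it by applying lemma~\ref{uniq} to the last tensor factor.

\medskip
\emph{Both sides are $\alpha$-families in $\bar t$.}
The left side is the image of $\BB(\bar t)\otimes\sum_j\vv_j\otimes\vv_{-j}$ under
$T(z)\otimes1$. It is an $\alpha$-family because the operators $\E_s$ annihilate
$\sum_j\vv_j\otimes\vv_{-j}$ and commute with \eqref{Tmap}. On the right, $(b*\BB)*b$ is an
$\alpha$-family by lemma~\ref{prod}. Write \eqref{Z} for it at $\bar u=\bar w$. The term with
$u=\xi_k$, $1\leq k\leq2n$, vanishes, since its two summands contain $\Om(\xi_{k-1},\xi_k)$ and
$\Om(\xi_k,\xi_{k+1})$ respectively. In the term with $u=t\in\bar t$ the two summands have the
common factor $\Om(\bar\xi,t)=\Om(t,\bar\xi)$, which changes $\Om(\bar t,\bar\xi)^{-1}$ into
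$\Om(\bar t\setminus t,\bar\xi)^{-1}$. This is \eqref{Z} for the right side of \eqref{goal}.

\medskip
\emph{The components along $\vv_{-n}$ agree.}
Let $\bar\xi'=\bar\xi\setminus\xi_0$ and $\bar w'=\bar t\cup\bar\xi'$. In a nonzero term of
$(\BB*b)(\bar w')$ the argument of $b$ contains $\xi_{2n+1}$, which has type $n$. By
\eqref{zeros} it then contains $\xi_{2n},\xi_{2n-1},\ldots,\xi_1$ as well. It contains nothing
else, because $\bar\xi'$ already has the maximal cardinalities $d(n)$. So only the term with
$\BB(\bar t)\otimes b(\bar\xi')=-\BB(\bar t)\otimes\vv_n$ survives, and \eqref{N} reads
\[
-\Om(\bar t,\bar\xi')\,\alpha(\bar\xi')\sum_i\vv_i\otimes T_{i,n}(z)\BB(\bar t)
=\lambda_{-n}(z)\,(b*\BB)(\bar w').
\]
For $\bar t=\varnothing$ the component along $\vv_n$ gives
$\alpha(\bar\xi')\lambda_n(z)=\lambda_{-n}(z)$. Hence
\begin{equation}\label{col}
\sum_i\vv_i\otimes T_{i,n}(z)\BB(\bar t)
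=-\frac{\lambda_n(z)}{\Om(\bar t,\bar\xi')}\,(b*\BB)(\bar w').
\end{equation}
This is the component along $\vv_{-n}$ of the left side of \eqref{goal}. In the same component
of the right side, the last factor $b$ has a single argument, of type $n$. By \eqref{zeros} it
cannot be $\xi_{2n+1}$, so it is $\xi_0$. Its coefficient in \eqref{star} is
\[
\Om(\bar w',\xi_0)=\Om(\bar t,\xi_0)\,h(z,z)\,h(z,z_{n-1})=\kappa\,\Om(\bar t,\xi_0),
\]
and we obtain the right side of \eqref{col}. This proves \eqref{goal}.\qed

\section{Bethe vectors and the Yangian double}\label{double}

The double $\DY$ is generated by $T^+(u)=T(u)$ and by a matrix $T^-(u)$ containing only
nonnegative powers of $u$. Both satisfy \eqref{inv}. Relation \eqref{rtt} holds for every pair
$T^\mu_1(u)$, $T^\nu_2(v)$, with $R(u,v)$ expanded in $u^{-1}$ when $(\mu,\nu)=(+,-)$. Let
$\Bal^\pm$ be the subalgebras generated by $T^\pm(u)$, and let $\varepsilon$ be the counit of
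$\Bal^-$, so that $\varepsilon(T^-(u))=\mathbf{I}$. The Gauss decomposition
\[
T^\pm_{i,j}(u)=\sum_{p\geq\max(i,j)}\FF^\pm_{p,i}(u)\,k^\pm_p(u)\,\mathrm{E}^\pm_{j,p}(u),
\qquad \FF^\pm_{p,p}=\mathrm{E}^\pm_{p,p}=1,
\]
presents $T^\pm(u)$ as a product of an upper unitriangular, a diagonal and a lower
unitriangular matrix. Downward induction on $p$ gives $\mathrm{E}^+_{j,p}(u)\rvac=0$ for $j<p$
and $k^+_p(u)\rvac=\lambda_p(u)\rvac$. For a parameter $u$ of type $s<n$ define the currents
\[
F(u)=\FF^+_{s+1,s}(u)-\FF^-_{s+1,s}(u),\qquad K^\pm(u)=k^\pm_s(u)\,k^\pm_{s+1}(u)^{-1}.
\]
For $u$ of type $n$ put $K^\pm(u)=k^\pm_n(u)=T^\pm_{n,n}(u)$. We use three known facts.

\begin{enumerate}
\item[(i)] \emph{Poincar\'e--Birkhoff--Witt theorem} \cite{JYL}. Multiplication identifies
$\Bal^-\otimes\Bal^+$ with the double,\footnote{The $c$-adic completion of \cite{JYL} is
understood, so that $T^-(u)$ can be inverted and shifted. It plays no role once $P$ is applied:
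our expressions are homogeneous when $c$ and the parameters are given degree $1$, and
$\Bal^+$ has no elements of negative degree.} and $\Bal^+=\Bal$. So
$P(x^-x^+)=\varepsilon(x^-)x^+$, $x^\pm\in\Bal^\pm$, defines a linear map onto $\Bal$. For any
elements $A$, $A'$ of the double it satisfies
\begin{equation}\label{P}
P(x^-Ax^+)=\varepsilon(x^-)P(A)x^+,\qquad P\big(P(A)A'\big)=P(AA').
\end{equation}

\item[(ii)] \emph{Relations between currents} (\cite{JYL}; in these conventions
\cite[section~3.2]{LP20}). In the notation \eqref{Om}, for $v$ of type $r<n$,
\begin{gather}
\Om(u,v)\,A(u)F(v)=\Om(v,u)\,F(v)A(u),\qquad A=F,\ K^+,\ K^-,\label{exch}\\
[\E_s,F(v)]=\delta_{s,r}\big(K^+(v)-K^-(v)\big).\label{EF}
\end{gather}
In \eqref{exch} the denominators are to be cleared.

\item[(iii)] \emph{Normal ordering} \cite[section~4]{LP20}. Let $U^\pm$ be the algebras
generated by the modes of all $\FF^\pm_{j,i}(u)$. The coefficients of any product of currents
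$F$ lie in $U^-U^+$. The projection $P_f^+$ of \cite{LP} discards the ordered terms which
contain some $\FF^-_{j,i}$ with $j>i$. On such products it is therefore the map $P$, and its
values lie in $U^+$.
\end{enumerate}

\begin{Def}[\cite{LP}]\label{BV}
Let $t_1,\ldots,t_m$ be the elements of $\bar t$. The off-shell Bethe vector is
\begin{equation}\label{FF}
\BB(\bar t)=P\big(\BF(\bar t)\big)\rvac,\qquad
\BF(\bar t)=\prod_{k<\ell}\Om(t_k,t_\ell)\ F(t_1)\cdots F(t_m).
\end{equation}
\end{Def}

By \eqref{exch} the order of the elements does not matter. When their types decrease from left
to right, \eqref{FF} is the normalized product written in \cite{LP}. The rational coefficients
are handled as follows. Let $D$ be the product of $(u-v)h(u,v)h(v,u)$ over the pairs of elements
of $\bar t$ of equal type, each pair taken in a fixed order. Identities with currents are read
after multiplication by $D$, which makes all coefficients polynomial, and $P(\BF)$ means
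$D^{-1}P(D\BF)$.

\subsection{Proof of proposition~\ref{zm}}

Any parameter $t\in\bar t$ can be placed first in \eqref{FF}. Then $P$ removes the part
$\FF^-$ of $F(t)$, while the part $\FF^+$ contains only negative powers of $t$. Thus
$P(D\BF)$ is a series, which is the second assertion.

By the coefficient of $u^{-1}$ in \eqref{rtt}, commuting a zero mode $T_{i,j}[0]$ with the
entries of $T^-(v)$ amounts to commuting $T^-(v)$ with a numerical matrix. Hence
$[T_{i,j}[0],\,\cdot\,]$ maps $\Bal^-$ into the kernel of $\varepsilon$. It also preserves
$\Bal^+$, and so it commutes with $P$. Now apply \eqref{EF} to each factor of $\BF(\bar t)$.
By \eqref{exch}, $K^\pm(t)$ moves through the normalized product exactly as $F(t)$ does.
Moving $K^+$ to the right and $K^-$ to the left, we get
\[
[\E_s,\BF(\bar t)]=\sum_{t\in\bar t^s}
\Big(\Om(\bar t\setminus t,t)\,\BF(\bar t\setminus t)K^+(t)
-\Om(t,\bar t\setminus t)\,K^-(t)\BF(\bar t\setminus t)\Big).
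\]
Apply $P$ and act on $\rvac$. Since $\E_s\rvac=0$, $K^+(t)\rvac=\alpha_s(t)\rvac$ and
$\varepsilon(K^-(t))=1$, the result is \eqref{Z}.\qed

\subsection{Proof of proposition~\ref{inter}}\label{pr2}

Write $y=z_n=z-c\kappa$ for the parameter of type $n$, so that $\bar u=\bar t\cup\{y\}$.

\medskip
\emph{Two models with an additional site.}
Regard $R(u,z)$ as a matrix in its first space, with entries in ${\rm End}\,V$. It satisfies
\eqref{rtt} by the Yang--Baxter equation. It satisfies \eqref{inv} after multiplication by the
scalar series $\rho(u)=1+O(u^{-1})$ with $\rho(u)\rho(u-c\kappa)(1-g(u,z)^2)=1$. Hence
\[
L:\ T(u)\mapsto\rho(u)R(u,z)T_1(u),\qquad L':\ T(u)\mapsto\rho(u)T_1(u)R(u,z)
\]
are homomorphisms from $\Bal$ to ${\rm End}\,V\otimes\Bal[z]$. We write $L(x)_{i,j}$ and
$L'(x)_{i,j}$ for the matrix entries with respect to $V$. These homomorphisms define two models
on $V\otimes\HH$, with the reference vector $\omega=\vv_{-n}\otimes\rvac$ and with the action of
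$\E_s$ fixed in section~\ref{alg}.

By \eqref{Rmat}, the diagonal entry $(i,i)$ of $R(u,z)$ multiplies $\vv_{-n}$ by $1$ for
$0\leq i<n$ and by $f(y,u)$ for $i=n$. In both models $\alpha_s(u)$ is therefore replaced by
$\alpha_s(u)\Om(y,u)/\Om(u,y)$, where $u$ has type $s$. Put $x=P(\BF(\bar t))$.
Proposition~\ref{zm} for these two models says that
\[
X(\bar u)=\Om(\bar t,y)\,L(x)\,\omega,\qquad X'(\bar u)=\Om(\bar t,y)\,L'(x)\,\omega
\]
are $\alpha$-families. Next, for all $a\in\Bal$,
\begin{equation}\label{LT}
L(a)\,T^\pm(z)=T^\pm(z)\,L'(a),
\end{equation}
because this relation is multiplicative in $a$, and for the generators it is \eqref{rtt}.
Since $T^+(z)\omega=\lambda_{-n}(z)\omega$, it gives $T(z)X'=\lambda_{-n}(z)X$. It remains to
show that $b$ is a $1$-family, that $X'=\BB*b$ (with the two tensor factors interchanged), and
that $X=b*\BB$.

\medskip
\emph{The family $b$.}
For the trivial model $\HH=\CC$, $T(u)=\mathbf{I}$, the vectors $X(\bar u)$ form a $1$-family
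in $V$. We show that it is $b$. The map $P$ preserves weights with respect to the zero modes
$T_{i,i}[0]$. The currents $F$ of the $n$ types have linearly independent weights, and the
weights of $\vv_i$ and $\vv_{i-1}$ differ by that of the current of type $s(i)$. So $X(\bar u)$
vanishes unless $\bar u$ has the cardinalities $d(i)$ for some $i$, and in that case it is
proportional to $\vv_i$. For $i=-n$ it equals $\vv_{-n}$. By \eqref{EV}, \eqref{Z} and induction
on $i$, it suffices to check that for $s=s(i)$ the sum
\[
S=\sum_{u\in\bar u^s}\big(\Om(\bar u\setminus u,u)-\Om(u,\bar u\setminus u)\big)
\]
equals $\sigma_{i-1}$. Let $p$ be the only element of $\bar u^{s+1}$.
\begin{itemize}
\item If $i\leq0$, then $\bar u^s=\{u\}$ and there are no parameters of smaller type. So
$S=g(p,u)^{-1}-h(p,u)=-1$.
\item If $i=1$, then $s=0$ and $\bar u^0=\{u,u'\}$. Using $h=g^{-1}+1$ we find
\[
S=\frac{p-u}{u'-u}+\frac{p-u'}{u-u'}-\gamma_0(u,u')-\gamma_0(u',u)=1-2=-1.
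\]
\item If $i\geq2$, then $\#\bar u^s=\#\bar u^{s-1}=2$. The function
$\gamma_s(\bar u^s,\zeta)\,h(\zeta,\bar u^{s-1})/g(p,\zeta)$ behaves as $-c/\zeta$ at infinity.
Its poles are $\zeta=u$ and $\zeta=u-c$ for $u\in\bar u^s$, with the residues
$-c\,\Om(\bar u\setminus u,u)$ and $c\,\Om(u,\bar u\setminus u)$. So $S=1$.
\end{itemize}
Thus $b$ is a $1$-family. For an arbitrary model, $\BB*b$ and $b*\BB$ are now $\alpha$-families
by lemma~\ref{prod}. Their components along $\vv_{-n}$ are $\Om(\bar t,y)\BB(\bar t)$ and
$\Om(y,\bar t)\BB(\bar t)$ respectively. By lemma~\ref{uniq} we only need to find the same
components in $X'$ and $X$.

\medskip
\emph{The site on the right.}
Let $\mathbf{F}_R(u)$ be the upper triangular Gauss factor of $R(u,z)$. The matrices $L'(T(u))$
and $T_1(u)\mathbf{F}_R(u)$ differ by a lower triangular factor on the right, so they have the
same Gauss coordinates $\FF_{j,i}$. Because of their weights, the off-diagonal entries of
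$\mathbf{F}_R(u)$ strictly increase the index of the basis vectors of $V$. Hence the entries of
$T_1(u)\mathbf{F}_R(u)$, and with them its Gauss coordinates, are lower triangular with respect
to $V$. On such operators, taking the entry $(-n,-n)$ is a homomorphism. It sends
$T_1(u)\mathbf{F}_R(u)$ to $T(u)$, and therefore $L'(\FF^+_{j,i}(u))$ to $\FF^+_{j,i}(u)$.
By (iii) the coefficients of $x$ lie in $U^+$, so
\begin{equation}\label{row}
L'(x)_{-n,j}=\delta_{j,-n}\,x .
\end{equation}
The component of $X'(\bar u)$ along $\vv_{-n}$ is thus $\Om(\bar t,y)\BB(\bar t)$, and
$X'=\BB*b$.

\medskip
\emph{The site on the left.}
Write \eqref{LT} as $T^-(z)^{-1}L(x)=L'(x)T^-(z)^{-1}$ and take the entry $(-n,-n)$.
By \eqref{inv} and \eqref{row},
\[
\sum_jT^-_{-j,n}(y)\,L(x)_{j,-n}=x\,K^-(y).
\]
Applying $P$ and using \eqref{P}, we get $L(x)_{-n,-n}=P\big(\BF(\bar t)K^-(y)\big)$.
Then \eqref{exch} gives
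\[
\Om(\bar t,y)\,L(x)_{-n,-n}=\Om(y,\bar t)\,P\big(K^-(y)\BF(\bar t)\big)=\Om(y,\bar t)\,x .
\]
The component of $X(\bar u)$ along $\vv_{-n}$ is thus $\Om(y,\bar t)\BB(\bar t)$, and $X=b*\BB$.

This proves \eqref{N}. Since $\BB*b$ and $b*\BB$ are polynomial in $y$, both sides of \eqref{N}
become series in $z$ and $\bar t$ after multiplication by $D$, as required for the
specialization in section~\ref{action}.\qed

\section{Conclusion}

The $(2n+1)^2$ action formulas of \cite{LP} are the components of the single identity
\eqref{goal}, which follows from the intertwining relation \eqref{N}. The action of the highest
entry, which is the starting point in \cite{LP,LPR1}, is here the component $i=-n$ of
\eqref{col}. Currents are multiplied only at independent points, so neither composed currents
nor their relation to the Gauss coordinates are required. The explicit normal ordering formula,
the twist parameters and the actions of zero modes for non-simple roots are not used either.
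The successive commutators of sums over partitions are replaced by the one cancellation in
lemma~\ref{prod}. It is natural to try the same argument for the other classical series treated
in \cite{LPR1,LPR2}, but this has not been done here.

\end{document}
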